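\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}
\renewcommand{\arraystretch}{1.4}

\title[Sparse polynomials on lines and Harnack curves]{Sign variation analysis for zeros of sparse polynomials on lines and Harnack curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the order to which a polynomial with $k$ monomials can vanish along a plane curve. Wronskians give bounds that are quadratic in $k$, and Chattopadhyay, Grenet, Koiran, Portier and Strozecki asked whether a linear bound holds for the valuation of a sum of $k$ terms $cX^{\al}(1+X)^{\be}$. We show that the optimal excess of this valuation is $2k-3$. We also show that a real polynomial with $k$ monomials meets a smooth Harnack curve, of any degree, with multiplicity at most $k-1$ at a non-real point of the torus, which is sharp, and at most $2k-1$ at a real one. The previous bound was $\frac52d^2k^2$ for curves of degree $d$. The proofs count sign changes of lattice Green functions, and use the realization of Harnack curves as spectral curves.
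\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in real algebraic geometry and in computer algebra is that the number of monomials of a polynomial, rather than its degree, governs its zeros. In one variable, Descartes' rule bounds the number of positive roots of a polynomial with $k$ monomials by $k-1$. The lemma of Haj\'os \cite{Haj} gives the same bound for the multiplicity of any nonzero complex root.

In two variables, one restricts such a polynomial to a curve, and the standard tool is the Wronskian (see, for instance, \cite{BKLNZ,CGKPS,KPT,KS}). The Wronskian of $k$ monomials along a curve has on the order of $k^2$ zeros, so this tool leads to bounds that are at least quadratic in $k$. For instance, Koiran and Skomra \cite{KS} proved that a curve of degree $d$ and a curve with $k$ monomials meet with multiplicity at most $\frac52d^2k^2$ at any isolated common point of $(\C^*)^2$. They asked for bounds in terms of numbers of monomials alone.

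The optimal bound has been unknown even for a line. In that case, after rescaling, one considers
\begin{equation}\label{P}
P(X)=\sum_{j=1}^k c_jX^{\al_j}(1+X)^{\be_j},
\end{equation}
where $\al_j,\be_j$ are non-negative integers and $\al_1\le\cdots\le\al_k$. Let $\val P$ be the order of $P$ at $X=0$. For $k\ge2$ and $P\ne0$, we consider three quantities:
\begin{itemize}
\item $m_0(k)$, the maximum of $\val P-\al_1$ when the $k$ summands of \eqref{P} are linearly independent;
\item $m_{\R}(k)$, the maximum multiplicity of a real root other than $0$ and $-1$;
\item $m_{\C}(k)$, the maximum multiplicity of a non-real root when the $c_j$ are real.
\end{itemize}

Chattopadhyay, Grenet, Koiran, Portier and Strozecki \cite{CGKPS} proved that
\[
\val P\le\max_j\left(\al_j+\binom{k+1-j}{2}\right),
\]
and based on it their algorithm for the linear factors of lacunary polynomials. They gave examples with $\val P=\al_1+2k-3$, and left open whether the true growth is linear or quadratic. Avenda\~no \cite{Ave} bounded the number of positive roots of $P$ by $2k-2$ (see also \cite{BE}). Linear estimates of a similar kind are known for exact identities among terms of the form \eqref{P} \cite{DKR,LP}, and for sums of real shifted powers \cite{GK}, the latter by means of the Atkinson--Sharma theorem \cite{AS}. At non-real roots, the best estimate we know of comes from the Wronskian. Table \ref{table1} collects these bounds.

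\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
Point & Known bounds\\ \hline
$X=0$ & $2k-3\le m_0(k)\le k(k-1)/2$\\ \hline
real root & $m_{\R}(k)\le 2k-2$\\ \hline
non-real root & $k-1\le m_{\C}(k)\le k(k+1)/2-1$\\ \hline
point of a curve of degree $d$ & multiplicity $\le\frac52d^2k^2$\\ \hline
\end{tabular}
\medskip
\caption{Previous estimates.}\label{table1}
\end{table}

Our first main result determines the three quantities and answers the question of \cite{CGKPS}. The upper bound in statement $(ii)$ is Avenda\~no's, and is included for completeness.

\begin{mtheorem}\label{thmA}
Let $k\ge2$. Then:
\begin{enumerate}[$(i)$]
\item $m_0(k)=2k-3$. Moreover, over any field of characteristic zero, every nonzero polynomial \eqref{P} satisfies
\begin{equation}\label{val}
\val P\le\max\Big\{\al_k,\ \max_{j<k}\big(\al_j+2(k-j)-1\big)\Big\};
\end{equation}
\item $m_{\R}(k)=2k-2$;
\item $m_{\C}(k)=k-1$.
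\end{enumerate}
\end{mtheorem}

Statement $(iii)$ is the case $d=1$ of a result in which the degree plays no role. Consider a smooth real projective plane curve of degree $d$ whose Newton polygon is the full triangle, and let $C$ be its part in $(\C^*)^2$. We call $C$ a \emph{smooth Harnack curve} if the map $(z,w)\mapsto(|z|,|w|)$ is at most two-to-one on $C$. These are the simple Harnack curves of Mikhalkin (see \cite{Mik,MR}), and they exist in every degree.

\begin{mtheorem}\label{thmB}
Let $C$ be a smooth Harnack curve. Let $F$ be a real Laurent polynomial with $k$ monomials that does not vanish identically on $C$, and let $m$ be the order of $F|_C$ at a point $x_0\in C$.
\begin{enumerate}[$(i)$]
\item If $x_0$ is not real, then $m\le k-1$.
\item If $x_0$ is real, then $m\le 2k-1$.
\end{enumerate}
\end{mtheorem}

Statement $(i)$ is sharp on every such curve, as $(z^2+1)^{k-1}$ shows. Powers of a binomial tangent to $C$ show that $(ii)$ is within one of the optimal value. Table \ref{table2} summarizes the new bounds.

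\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Curve & $X=0$ & Real point & Non-real point\\ \hline
line (exact values) & $2k-3$ & $2k-2$ & $k-1$\\ \hline
smooth Harnack curve, any degree & -- & $\le 2k-1$ & $\le k-1$\\ \hline
\end{tabular}
\medskip
\caption{The bounds of Theorems \ref{thmA} and \ref{thmB}.}\label{table2}
\end{table}

These results do not cover complex coefficients at non-real points, nor curves that are not Harnack. In particular, they do not improve the cubic bound of \cite{KPT} for a general trinomial and a $k$-nomial.

To prove Theorem \ref{thmB}, we regard the monomials of $F$ as $k$ point sources for a periodic difference operator on $\Z^2$, provided by the work of Kenyon and Okounkov \cite{KO}. A zero of order $m$ forces the corresponding Green function to wind at least $m+1$ times at infinity, whereas each source can produce only one turn.

The rest of the paper is organized as follows. Section \ref{sec:sign} states the inequality for sign variations, Theorem \ref{thmC}, whose proof is given in the Appendix. Section \ref{sec:spec} describes the solutions of the difference equation attached to a Harnack curve. Section \ref{sec:line} proves statements $(i)$ and $(ii)$ of Theorem \ref{thmA}. Section \ref{sec:harnack} proves Theorem \ref{thmB} and statement $(iii)$.

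\section{Sign variations}\label{sec:sign}

For a real sequence $x$ with finitely many nonzero terms, let $S(x)$ be its number of sign changes, zeros being ignored. We shall use the following elementary facts.
\begin{enumerate}[(S1)]
\item Changing or inserting one term changes $S$ by at most $2$. Deleting a term does not increase $S$.
\item Inserting between two consecutive terms a combination of them with positive coefficients does not change $S$.
\item If $x:\Z\to\R$ is nonzero and finitely supported, then $b\mapsto x(b)-x(b+1)$ has at least $S(x)+1$ sign changes. This is the discrete Rolle theorem.
\end{enumerate}

Given $v:\Z^2\to\R$, we say that $(a,b)$ is a \emph{regular point} of $v$ if
\[
v(a,b)=p\,v(a,b+1)+q\,v(a-1,b+1)\quad\text{for some } p,q>0.
\]
Otherwise, we call it a \emph{source} of $v$. For $N\ge1$, consider the lattice triangle
\[
T_N=\{(a,b):\ a\le N,\ b\le N,\ a+b\ge-N\}.
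\]
Its boundary consists of two paths from $(-2N,N)$ to $(N,N)$. The first one, $\Gamma_N$, is the top row. The second one, $\Lambda_N$, passes through the vertex $(N,-2N)$.

\begin{mtheorem}\label{thmC}
If $v$ has at most $k$ sources, then $S(v|_{\Lambda_N})\le S(v|_{\Gamma_N})+2k$.
\end{mtheorem}

For $k=0$, this is the variation diminishing property of de Casteljau's subdivision \cite{LR}. Charging two sign changes to each monomial is the idea of Avenda\~no \cite{Ave}.

\section{Spectral curves}\label{sec:spec}

Let $p,q:\Z^2\to(0,\infty)$ be $d\Z^2$-periodic, and define
\[
(Ku)(a,b)=u(a,b)-p(a,b)\,u(a,b+1)-q(a,b)\,u(a-1,b+1).
\]
Up to a gauge transformation, $K$ is the Kasteleyn operator of a periodically weighted hexagonal lattice. For $(z,w)\in(\C^*)^2$, a \emph{Bloch function} is a function $\psi:\Z^2\to\C$ such that
\[
\psi(y+dn)=z^{-n_1}w^{-n_2}\psi(y)\qquad\text{for all } y,n\in\Z^2.
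\]
These functions form a space of dimension $d^2$, on which $K$ acts as a matrix $K(z,w)$ of real Laurent polynomials. Set $\Delta=\det K(z,w)$.

\subsection{Preliminary results}

We need two known facts about Harnack curves.

\begin{theorem}[\cite{KO}]\label{KO}
Let $C$ be a smooth Harnack curve of degree $d$. After a monomial change of coordinates and changes of sign, there are positive $d\Z^2$-periodic weights $p,q$ such that $\Delta$ is, up to a monomial factor, the irreducible polynomial defining $C$.
\end{theorem}

\begin{theorem}[\cite{Mik,MR}]\label{Mik}
At each non-real point of a smooth Harnack curve, the logarithmic slope $\kappa=d\log w/d\log z$ is finite and not real.
\end{theorem}

The changes of coordinates in Theorem \ref{KO} preserve real points and real polynomials with $k$ monomials. So, we assume from now on that $C=\{\Delta=0\}$. For the line $w=1+z$, both theorems are immediate: take $d=p=q=1$, and note that $\kappa=z/(1+z)$.

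For $y\in\Z^2$, let $e^y$ be the Bloch function supported on $y+d\Z^2$ with $e^y(y)=1$. Put
\[
\Phi^y=\adj K(z,w)\,e^y .
\]
The values of $\Phi^y$ are real Laurent polynomials in $(z,w)$, and
\[
K\Phi^y=\Delta e^y,\qquad \Phi^{y+dn}=z^{n_1}w^{n_2}\Phi^y .
\]
Since $d\Delta\neq0$ on $C$, the matrix $\adj K$ has rank one at every point of $C$. Given $x_0\in C$, choose $y_0$ with $\Phi^{y_0}\ne0$ at $x_0$, and set $\psi=\Phi^{y_0}$. On $C$, near $x_0$, we then have
\[
K\psi=0,\qquad \Phi^y=\chi_y\psi,
\]
where the $\chi_y$ are real rational functions, regular at $x_0$, and $\chi_{y_0}=1$. For a finitely supported $c:\Z^2\to\R$, write
\[
\Phi^c=\sum_y c(y)\Phi^y,\qquad \chi_c=\sum_y c(y)\chi_y .
\]

\subsection{Bloch solutions}

\begin{lemma}\label{nonconst}
No $\chi_y$ and no $\psi(y)$ vanishes identically on $C$. None of the ratios $\rho(a,b)=\psi(a+1,b)/\psi(a,b)$ is constant on $C$.
\end{lemma}

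\begin{proof}
Let $g\ne0$ be a finitely supported function on $\Z^2$. The convex hull of $\supp Kg$ is the Minkowski sum of that of $\supp g$ and a triangle, because each vertex of this sum receives exactly one nonzero contribution. Hence $Kg$ has at least three nonzero values. The same holds for the transpose $K^T$.

If $\chi_y\equiv0$, then $\Phi^y/\Delta$ takes its values in the Laurent polynomials. Their constant terms define a finitely supported $g$ with $Kg=\delta_y$, which is impossible.

Now, suppose that $\langle\ell,\psi\rangle\equiv0$ on $C$, where $\ell$ has one or two nonzero values and $\langle\ell,\psi\rangle=\sum_y\ell(y)\psi(y)$. Then each $\langle\ell,\Phi^y\rangle/\Delta$ is a Laurent polynomial. Its constant term $g(y)$ defines a finitely supported function. Since $\sum_yK(y,y')\Phi^y=\Delta e^{y'}$, we get $K^Tg=\ell$, which is again impossible.
\end{proof}

The next property is closely related to the tilings that Kenyon and Sheffield \cite{KSh} associate with dimer models. We give a direct proof.

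\begin{proposition}\label{orient}
Let $x_0\in C$ be non-real. After replacing $x_0$ by $\bar x_0$ if necessary, the following holds at $x_0$. No value of $\psi$ is zero, and each step in one of the directions $(1,0)$, $(1,-1)$, $(0,1)$ increases $\arg\psi$ by an angle in $(0,\pi)$. These angles have the same sum along $\Gamma_N$ as along $\Lambda_N$.
\end{proposition}

\begin{proof}
Let $D\subset C$ be a small disc around $x_0$ without real points. Let $D'\subset D$ be the set where no value of $\psi$ vanishes and no $\rho(a,b)$ is real. By Lemma \ref{nonconst} and periodicity, $D'$ is dense in $D$.

At a point of $D'$, put $\omega(a,b)=\arg\rho(a,b)\in(-\pi,\pi)\setminus\{0\}$. The number $\psi(a,b)$ lies in the open cone spanned by $\psi(a-1,b+1)$ and $\psi(a,b+1)$. It therefore splits the angle between them as
\begin{equation}\label{split1}
\omega(a-1,b+1)=\omega'(a,b)+\omega''(a,b),
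\end{equation}
where $\omega'(a,b)$ goes from $\psi(a-1,b+1)$ to $\psi(a,b)$, and the three angles have the same strict sign. Moreover,
\begin{equation}\label{split2}
\omega(a,b)=\omega''(a,b)+\omega'(a+1,b)
\end{equation}
modulo $2\pi$, so that $|\omega(a,b)|\le|\omega''(a,b)|+|\omega'(a+1,b)|$. By \eqref{split1}, the two sides of this inequality have the same sum over a period cell. Hence equality always holds. This means that \eqref{split2} is exact and that its three terms have the same sign. Consequently, all the $\omega(a,b)$ have one sign at each point of $D'$.

Suppose that both signs occur on $D'$. The set $D$, with the isolated zeros of the values of $\psi$ removed, is connected. So it has a point in the closures of both parts, and there all the $\rho(a,b)$ are real. At that point, the ratios
\begin{equation}\label{vert}
\psi(a,b)/\psi(a,b+1)=p(a,b)+q(a,b)/\rho(a-1,b+1)
\end{equation}
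are real as well. Thus $z$ and $w$ are real, a contradiction.

After conjugation, we may assume that $\im\rho(a,b)>0$ on $D'$. By the open mapping theorem, each $\rho(a,b)$ is then finite with positive imaginary part at $x_0$. By \eqref{vert}, all the values of $\psi$ have the same order at $x_0$, so none of them vanishes. Thus $x_0\in D'$.

The three kinds of steps have angles $\omega$, $\omega'$, and $\omega''$. The last assertion follows from \eqref{split1} and \eqref{split2}, which hold on every elementary triangle.
\end{proof}

\begin{proposition}\label{wind}
Let $x_0$ and $\psi$ be as in Proposition \ref{orient}, let $\kappa$ be the logarithmic slope at $x_0$, and set $\zeta(a,b)=a+\kappa b$. Suppose that $v:\Z^2\to\R$ has at most $k$ sources and that
\[
v=\im\big(A\,\psi\,\zeta^{r}(1+o(1))\big)\qquad\text{as }|(a,b)|\to\infty,
\]
with $A\in\C^*$ and $r\in\Z$. Then $-r\le k$.
\end{proposition}

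\begin{proof}
Write $v=\im J$, where $J=A\psi\zeta^r(1+o(1))$, and let $\sigma=\pm1$ be the sign of $\im\kappa$. The angles in Proposition \ref{orient} take finitely many values. So, for $N$ large, each step of $\Gamma_N$ and of $\Lambda_N$ increases $\arg J$ by an angle in $(0,\pi)$. On either path, $S(v)$ is therefore the number of multiples of $\pi$ lying strictly between the initial and the final value of $\arg J$.

The path $\Lambda_N$ followed by the reverse of $\Gamma_N$ turns once counterclockwise around the origin. Hence the total increase of $\arg J$ along $\Lambda_N$ exceeds that along $\Gamma_N$ by exactly $2\pi\sigma r$. It follows that
\[
S(v|_{\Lambda_N})-S(v|_{\Gamma_N})=2\sigma r,
\]
and Theorem \ref{thmC} gives $\sigma r\le k$.

It remains to determine $\sigma$. Differentiate $\psi$ along $C$ with respect to $\log z$. By the Bloch condition, the derivative is
\[
\psi'=-d^{-1}\zeta\psi+O(|\psi|).
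\]
Since $K\psi'=0$ and $K$ is real, $\im\psi'$ has no sources. The inequality just proved, with $r=1$ and $k=0$, gives $\sigma=-1$.
\end{proof}

\section{Analysis at real points of a line}\label{sec:line}

In this section, we prove statements $(i)$ and $(ii)$ of Theorem \ref{thmA}. For $b\in\Z$, set
\[
G_b(X)=\sum_{j:\,\be_j\ge b}c_jX^{\al_j}(1+X)^{\be_j-b}.
\]
Then $G_b=0$ for large $b$, and $G_b=(1+X)^{-b}P$ for $b\le0$. Also,
\begin{equation}\label{horner}
G_b=(1+X)G_{b+1}+\sum_{j:\,\be_j=b}c_jX^{\al_j}.
\end{equation}

\subsection*{Case 1: the point $X=0$}

We may assume that the $c_j$ are rational. Indeed, it suffices to apply to them a $\mathbb{Q}$-linear form that kills no nonzero $c_j$ and does not kill the lowest coefficient of $P$.

Let $\nu=\val P$. To prove \eqref{val}, we may assume that $\nu>\al_k$. Let $U_a(b)$ be the coefficient of $X^a$ in $G_b$, and let $n_a=\#\{j:\al_j=a\}$. By \eqref{horner},
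\begin{equation}\label{col}
U_a(b)-U_a(b+1)=U_{a-1}(b+1)+\gamma_a(b),
\end{equation}
where $\gamma_a$ has at most $n_a$ nonzero terms.

For $a<\nu$, the sequence $U_a$ is finitely supported. The sequence $U_\nu$ vanishes for large $b$ and is a nonzero constant for $b\le0$. Since $n_\nu=0$, equation \eqref{col} shows that $U_{\nu-1}\neq0$.

Let $a_0\ge0$ be the least integer such that $U_{a_0},\dots,U_{\nu-1}$ are all nonzero. By (S1), (S3), and \eqref{col},
\[
S(U_{a-1})\ge S(U_a)+1-2n_a\qquad\text{for } a_0<a\le\nu-1.
\]
Since $U_{a_0-1}=0$, the sequence $\gamma_{a_0}$ has at least $S(U_{a_0})+1$ sign changes. Hence
\[
n_{a_0}\ge S(U_{a_0})+2\ge2.
\]
Let $l=\#\{j:\al_j\ge a_0\}$. Adding the inequalities above, we obtain
\[
\nu-1-a_0\le S(U_{a_0})+2(l-n_{a_0})\le 2l-n_{a_0}-2\le 2l-4.
\]
For $j=k-l+1<k$ we have $\al_j=a_0$, so $\nu\le\al_j+2(k-j)-1$. This proves \eqref{val}.

Now, assume that the summands of \eqref{P} are linearly independent and that $\nu>\al_1$. Deleting the summands with $\al_j\ge\nu$ leaves a nonzero polynomial of valuation at least $\nu$. So, we may again assume that $\nu>\al_k$.

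Let $P_1$ be the sum of the terms with $\al_j<a_0$. Its sequences $U_a$ coincide with those of $P$ for $a<a_0$. They vanish for $a\ge a_0$, by \eqref{col} and induction, because $U_{a_0-1}=0$. Evaluating at $b=0$, we find that $P_1=0$. By independence, $P_1$ has no terms, so $a_0=\al_1$ and $\nu\le\al_1+2k-3$.

Equality is attained by the example of \cite{CGKPS}. For $n=2k-3$, Waring's formula for $(1+X)^n+(-1)^n$ reads
\[
X^n=(1+X)^n-1-\sum_{i=1}^{k-2}\frac{n}{n-i}\binom{n-i}{i}X^{n-2i}(1+X)^i .
\]
The $k$ summands on the right have distinct degrees, so they are linearly independent. Therefore, $m_0(k)=2k-3$.

\subsection*{Case 2: the other real points}

Taking real or imaginary parts, we may assume that $P$ is real. By (S1) and (S2), multiplication by $1+X$ does not increase the number of sign changes of the coefficients. In \eqref{horner}, the first monomial added creates no sign change, and each later one creates at most two. By Descartes' rule, $P=G_0$ has at most $2k-2$ positive roots, counted with multiplicity.

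The intervals $(-\infty,-1)$ and $(-1,0)$ reduce to this case by the substitutions $X\mapsto-1-X$ and $X\mapsto-X/(1+X)$. These preserve the form \eqref{P} up to a power of $1+X$. Finally,
\[
(1-X)^{2k-2}=\big((1+X)^2-4X\big)^{k-1}
\]
expands into $k$ terms of the form \eqref{P}. Therefore, $m_{\R}(k)=2k-2$.

\section{Analysis on a Harnack curve}\label{sec:harnack}

This section contains the proof of Theorem \ref{thmB}. Let $\T=\{|z|=r_1,\ |w|=r_2\}$ be a torus, endowed with its Haar probability measure. For a finitely supported $c:\Z^2\to\R$, define the \emph{Green function}
\begin{equation}\label{green}
u^c_{\T}(y)=\int_{\T}\frac{\Phi^c(y)}{\Delta}.
\end{equation}

\begin{lemma}\label{L1}
The integral $\int_{\T}|\Delta|^{-1}$ is a locally bounded function of $(r_1,r_2)$.
\end{lemma}

\begin{proof}
Near a point of $C$, take logarithmic coordinates $\tau=t+i\theta\in\C^2$ centered at that point. After exchanging them if necessary, $\Delta$ is a unit times $\tau_2-h(\tau_1)$, with $h$ holomorphic. The nearby tori are given by $t=\text{constant}$. The integral in $\theta_2$ is bounded by a constant times
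\[
1+\big|\log|t_2-\re h(t_1+i\theta_1)|\big| .
\]
The function $\re h(i\theta_1)$ is not identically zero, because a torus meets $C$ in at most two points. So one of its derivatives is nonzero at $0$, and this persists for small $t$. Hence the logarithm has a uniformly bounded integral near $\theta_1=0$. The lemma follows by compactness.
\end{proof}

Thus \eqref{green} is well defined. It is real, by the symmetry under conjugation, and it satisfies $Ku^c_{\T}=c$, because $\int_{\T}e^y=\delta_y$.

The next computation extends the asymptotics of the inverse Kasteleyn operator, due to Kenyon, Okounkov and Sheffield \cite{KOS}, to the situation where the first terms cancel.

\begin{proposition}\label{sources}
Let $x_0=(z_0,w_0)\in C$ be non-real, and let $\T$ be the torus through $x_0$. If $\chi_c$ has finite order $M$ at $x_0$, then $u^c_{\T}$ has at least $M+1$ sources.
\end{proposition}

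\begin{proof}
Since $c$ is real, $\chi_c$ has the same order at $\bar x_0$. So, we may choose $x_0$ as in Proposition \ref{orient}. Parametrize $\T$ by $(z_0e^{i\theta_1},w_0e^{i\theta_2})$. For $s$ in a period cell,
\begin{equation}\label{fourier}
u^c_{\T}(s+dn)=\frac{z_0^{-n_1}w_0^{-n_2}}{4\pi^2}\int e^{-in\cdot\theta}\,\frac{\Phi^c(s)}{\Delta}\,d\theta .
\end{equation}
The integrand is smooth except at $x_0$ and $\bar x_0$.

Near $x_0$, the curve is given by $\theta_2=h(\theta_1)=\kappa\theta_1+O(\theta_1^2)$, and $\Delta$ is a unit times $\theta_2-h(\theta_1)$. On the curve, $\Phi^c(s)=\chi_c\psi(s)$. Since $\kappa\notin\R$, we have $|\theta_2-\kappa\theta_1|\asymp|\theta|$ for real $\theta$. Hence
\[
\frac{\Phi^c(s)}{\Delta}=B\,\psi(s)|_{x_0}\,\frac{\theta_1^M}{\theta_2-\kappa\theta_1}+R_s(\theta)+(\text{an analytic function}),
\]
where $B\ne0$ does not depend on $s$, and $\partial^{\gamma}R_s=O(|\theta|^{M-|\gamma|})$ for every multi-index $\gamma$.

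Localize with a smooth cutoff. The contribution of $R_s$ to the integral in \eqref{fourier} is $O(|n|^{-M-2})$. To see this, estimate it directly on $|\theta|\le1/|n|$, and integrate by parts $M+3$ times on the remaining dyadic annuli.

After a linear change of variables, $1/(\theta_2-\kappa\theta_1)$ is the Cauchy kernel. Its Fourier transform is a nonzero multiple of $1/(n_1+\kappa n_2)$. Multiplication by $\theta_1^M$ corresponds to applying $(i\partial_{n_1})^M$, and the cutoff only adds a rapidly decreasing error. So the main term contributes a nonzero multiple, independent of $s$, of
\[
\psi(s)|_{x_0}\,(n_1+\kappa n_2)^{-M-1}.
\]

The point $\bar x_0$ contributes the complex conjugate to \eqref{fourier}, and the smooth part of the integrand has rapidly decreasing Fourier coefficients. Therefore, for some $A\ne0$,
\[
u^c_{\T}=\im\big(A\psi\zeta^{-M-1}\big)+O\big(|\psi|\,|\zeta|^{-M-2}\big).
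\]
The conclusion follows from Proposition \ref{wind}.
\end{proof}

Write $F=\sum_{j=1}^kc_jz^{\al_j}w^{\be_j}$, and set
\[
c=\sum_{j=1}^kc_j\,\delta_{(d\al_j,\,d\be_j)} .
\]
Then $\chi_c=F\chi_0$. By Lemma \ref{nonconst}, this function has finite order $M\ge m$ at $x_0$.

\subsection*{Case 1: $x_0$ is not real}

Let $\T$ be the torus through $x_0$. Since $Ku^c_{\T}=c$, all the sources of $u^c_{\T}$ lie in $\supp c$, which has $k$ points. Proposition \ref{sources} gives $m+1\le k$. This proves statement $(i)$ of Theorem \ref{thmB}.

For the line $w=1+z$, we get $m_{\C}(k)\le k-1$, and the polynomial $(1+X^2)^{k-1}$ attains this bound. This completes the proof of Theorem \ref{thmA}.

\subsection*{Case 2: $x_0$ is real}

Put $\mu=\lfloor m/2\rfloor$, and assume that $\mu\ge1$, since otherwise there is nothing to prove. We shall perturb $c$ so as to split the zero at $x_0$ into two conjugate zeros of order at least $\mu$. The perturbation is supported on $2\mu$ points, but these can be chosen so that no new source appears.

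Let $\tau$ be a local coordinate on $C$, centered at $x_0$ and compatible with conjugation. For small $\e>0$, let $x_\e$ be the non-real point $\tau=i\e$, and let $\T_\e$ be the torus through it. Let $\T_0$ be the torus through $x_0$.

Identify all these tori by their angular coordinates, and consider the finitely many functions $Q_s=\Phi^c(s)/\Delta$, for $s$ in a period cell. By Lemma \ref{L1}, they are bounded in $L^1(\T_\e)$. Along a sequence $\e\to0$, they converge weakly to measures on $\T_0$, which agree with $Q_s$ away from the finite set $C\cap\T_0$. Along this sequence, $u^c_{\T_\e}$ converges pointwise to a function $u_0$. By \eqref{fourier}, the numbers $z_0^{n_1}w_0^{n_2}u_0(s+dn)$ are the Fourier coefficients of the limit measures.

\begin{lemma}\label{span}
The classes modulo $\tau^{2\mu}$ of the functions $\chi_y$ with $u_0(y)\ne0$ span $\R[\tau]/(\tau^{2\mu})$.
\end{lemma}

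\begin{proof}
Let $\lambda$ be a linear form on $\R[\tau]/(\tau^{2\mu})$ that vanishes on all these classes. Since $\chi_{s+dn}=z^{n_1}w^{n_2}\chi_s$, there are polynomials $g_s$ such that
\[
\lambda(\chi_{s+dn})=z_0^{n_1}w_0^{n_2}\,g_s(n).
\]
By assumption, $g_s(n)\,u_0(s+dn)=0$ for every $n$. So the operator $g_s(z\partial_z,w\partial_w)$ annihilates the limit measure. It then annihilates $Q_s$ on an open subset of $\T_0$, and therefore identically.

By Lemma \ref{nonconst}, $Q_s$ has a pole of order exactly one along $C$. Suppose that $g_s\ne0$. The vanishing of the most singular term of $g_s(z\partial_z,w\partial_w)Q_s$ shows that the top homogeneous part of $g_s$ vanishes at $(z\Delta_z,w\Delta_w)$ all along $C$. Thus the logarithmic slope is constant on $C$. This is impossible, because it is real or infinite at $x_0$, while it is finite and non-real at $x_\e$.

Hence all the $g_s$ vanish, and $\lambda(\chi_y)=0$ for every $y$. In particular, $\lambda$ kills all the monomials $z^{n_1}w^{n_2}=\chi_{y_0+dn}$. These span the jets of the smooth curve $C$ at $x_0$, so $\lambda=0$.
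\end{proof}

Choose a set $\Sigma$ of $2\mu$ points where $u_0\ne0$, such that the $\chi_y$ with $y\in\Sigma$ form a basis modulo $\tau^{2\mu}$. The remainder of an analytic function modulo $(\tau^2+\e^2)^{\mu}$ depends continuously on $\e$, and the remainder of $\chi_c$ is zero for $\e=0$. So there are real functions $c_\e$, supported on $\Sigma$ and tending to $0$, such that $\chi_{c+c_\e}$ is divisible by $(\tau^2+\e^2)^{\mu}$. For small $\e$, this function is not identically zero, since $\chi_c$ is not. By Proposition \ref{sources}, the function
\[
u_\e=u^{c+c_\e}_{\T_\e}
\]
has at least $\mu+1$ sources.

On the other hand, Lemma \ref{L1} shows that $u_\e\to u_0$ pointwise along our sequence. At a point $y=(a,b)\in\Sigma\setminus\supp c$, the equation $Ku_\e=c+c_\e$ can be written as
\[
\Big(1-\frac{c_\e(y)}{u_\e(y)}\Big)u_\e(a,b)=p(y)\,u_\e(a,b+1)+q(y)\,u_\e(a-1,b+1).
\]
The factor in parentheses tends to $1$, because $u_0(y)\ne0$. Hence $y$ is a regular point of $u_\e$ for small $\e$. All the sources of $u_\e$ thus lie in $\supp c$, and so $\mu+1\le k$. Therefore, $m\le2k-1$, and Theorem \ref{thmB} is proved.

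\section*{Appendix: Proof of Theorem \ref{thmC}}

For $-2N\le b\le N$, let $\Pi_b$ be the following path. It starts at $(-2N,N)$, descends along the diagonal side of $T_N$ to height $b$, crosses the row of height $b$, and climbs the side $a=N$ up to $(N,N)$. Then $\Pi_N=\Gamma_N$ and $\Pi_{-2N}=\Lambda_N$.

Fix $b<N$. Let $x_0,\dots,x_n$ be the values of $v$ on the row of $T_N$ of height $b+1$, and let $y_1,\dots,y_n$ be its values on the row of height $b$. The sequence $v|_{\Pi_b}$ is obtained from $v|_{\Pi_{b+1}}$ in two steps: first insert each $y_i$ between $x_{i-1}$ and $x_i$, and then delete $x_1,\dots,x_{n-1}$.

By (S2), inserting the value at a regular point does not change $S$. By (S1), inserting the value at a source increases $S$ by at most $2$, and the deletions do not increase it. So, if $k_b$ is the number of sources of height $b$, then
\[
S(v|_{\Pi_b})\le S(v|_{\Pi_{b+1}})+2k_b .
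\]
Summing over $b$ proves the theorem. \qed

\end{document}
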